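# Mean curvature flow with obstacles from a single maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mercier and Novaga on short time existence and uniqueness of $C^{1,1}$ mean curvature flow with $C^{1,1}$ obstacles. Along the penalized flow we add the penalty to $\sqrt{1+|A|^2}$. The most singular terms in the evolution of this sum cancel, so one maximum principle bounds the curvature, the speed and the depth of penetration. No regularity theory for obstacle problems is used. The hypersurface may be noncompact and may touch the obstacles initially. Uniqueness holds among all continuous viscosity solutions.

## 1. Introduction

### The statement

For an open set $E\subset\mathbb R^{d+1}$ let $b_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,E^c)$. Call $E$ *$R$-regular* if at each $x\in\partial E$ there is a unit vector $\nu$ with
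$$B_R(x-R\nu)\subset E,\qquad B_R(x+R\nu)\cap E=\emptyset .$$
This is the ball condition satisfied by sets with uniformly $C^{1,1}$ boundary.

The data are an open set $E_0$ with boundary $M_0\neq\emptyset$ and two open, possibly empty, obstacles $\Omega^-\subset E_0$ and $\Omega^+\subset E_0^c$. The free region is $U=\mathbb R^{d+1}\setminus\overline{\Omega^-\cup\Omega^+}$. For a smooth function $\varphi(x,t)$ with $D\varphi\ne0$ put
$$\mathcal L\varphi=\varphi_t-\operatorname{tr}D^2\varphi+\frac{D^2\varphi(D\varphi,D\varphi)}{|D\varphi|^2}.$$

**Definition.** A family of open sets $E_t$, $0\le t<T$, with boundaries $M_t$ is a *solution* if $b(x,t)=b_{E_t}(x)$ is finite and continuous and, for each choice of sign:

1. $\pm b>0$ on $\Omega^\pm$;
2. if the restriction of a smooth function $\varphi$ to $\{\pm b\ge0\}$ has a local maximum at $(x,t)$, where $t>0$, $x\notin\overline{\Omega^\pm}$ and $D\varphi\neq0$, then $\mathcal L\varphi(x,t)\ge0$.

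Thus $M_t$ stays in $\overline U$ and moves by mean curvature in $U$, and the obstacles can push but not pull. Where $M_t$ is a graph, taking $\varphi=\pm(\phi(x',t)-x_{d+1})$ gives the viscosity definition of [MN, Appendix A]. The $C^{1,1}$ solutions of [ACN] are also solutions in this sense (see the remark in Section 5).

**Theorem A.** *Let $E_0,\Omega^-,\Omega^+$ be $R$-regular. Put $K=10d^2$ and $T=10^{-4}K^{-3}R^2$. There is a solution on $[0,T)$ starting from $E_0$ such that:*

- *each $E_t$ is $R/(16K)$-regular, so $M_t$ is uniformly $C^{1,1}$;*
- *$b$ is $K/R$-Lipschitz in time;*
- *$M_t\cap U$ is a smooth mean curvature flow for $t>0$.*

*Every solution starting from $E_0$ agrees with this one on their common time interval.*

This contains the main theorem of Mercier and Novaga [MN, Theorem 1]. There $U$ is given, $\operatorname{dist}(M_0,\partial U)>0$, and $\Omega^\mp$ are the parts of $\mathbb R^{d+1}\setminus\overline U$ inside and outside $E_0$. The substance of their result is that $T$ does not depend on $\operatorname{dist}(M_0,\partial U)$, so that the flow continues through contact. Theorem A keeps this feature.

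### Previous results

Almeida, Chambolle and Novaga [ACN] treated compact hypersurfaces with an obstacle on one side. They proved uniqueness of $C^{1,1}$ flows, and short time existence for curves. Level set solutions were constructed by Mercier and by Ishii, Kamata and Koike; see [LT] for these and other weak solutions.

To my knowledge, [MN] contains the only proof of the $C^{1,1}$ theorem in all dimensions. It penalizes the obstacles by a forcing term and then uses:

- barriers to limit the penetration;
- a localized gradient estimate on a covering by balls;
- a localized curvature estimate, which degenerates in the limit;
- the regularity theorem for parabolic obstacle problems [PS], to recover $C^{1,1}$;
- the uniqueness theorem of [ACN], which rests on the consistency of a minimizing movement scheme.

For graphs above a single obstacle, Rupflin and Schnürer [RS] proved curvature bounds that are uniform in the penalization. They first estimate the penetration, then the gradient, and then a curvature quantity that involves the penalty. I owe the idea of putting the penalty into the test function to them, and to the work of Evans and Wiegner on gradient constraints [E, W].

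### What is new

The new step is Lemma 1, a short computation for
$$Q=\sqrt{1+|A|^2}+\text{penalty}.$$
It treats both obstacles at once and needs no graph structure or cutoff. With an elementary angle bound, it replaces the first four items above. The smooth penalized flows then serve as barriers for an arbitrary solution, which replaces the fifth.

Sections 2–6 prove Theorem A. Section 7 is a supplement: the same lemma gives the long time theorem for graphs [MN, Theorem 2].

## 2. Classical tools

None of the facts in this section involves obstacles.

**Distance functions** (see [F, §4]). If $E$ is $R$-regular, then $(y,h)\mapsto y+h\nu(y)$, with $y\in\partial E$ and $|h|<R$, parametrizes $\{|b_E|<R\}$. There $b_E=h$ is locally $C^{1,1}$ and $Db_E=\nu(y)$. On $\{|b_E|\le R/2\}$ we have $\|D^2b_E\|\le2/R$ a.e. in operator norm, and the nearest point projection at most doubles lengths.

**Smooth forced flows.** We consider
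$$\partial_tF=(f(F)-H)\,\nu, \tag{1}$$
where $A=\nabla\nu$ and $H=\operatorname{tr}A$. We use the following standard local existence statement.

> Let $M$ be the smooth boundary of a regular set, with every $|\nabla^mA|$ bounded. Let $f\in C^\infty(\mathbb R^{d+1})$ vanish on $M$ and have bounded derivatives of every positive order. Then (1) has a solution by smooth complete immersions of $M$, starting from the inclusion, on a maximal interval $[0,T_*)$. The speed and every $|\nabla^mA|$ are bounded on compact subintervals. If $T_*<\infty$, then $|A|$ is unbounded on $M\times[0,T_*)$.

See [EH, §4] and [H, Theorem 8.1] for $f=0$. The forcing is of lower order: normal graphs over $M$ still solve a uniformly parabolic quasilinear equation, and a bound on $A$ still bounds each $\nabla^mA$ inductively. This statement is also the starting point of [MN]. It gives no estimate that is uniform in $f$.

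Write $D$ for ambient derivatives, $\nabla$ and $\Delta$ for intrinsic ones, and $\Box=\partial_t-\Delta$. The usual evolution equations (see, for example, [RS]) are
$$\partial_tg=2(f-H)A,\qquad \Box\nu=|A|^2\nu-\nabla f,$$
$$\tfrac12\Box|A|^2=-|\nabla A|^2+|A|^4-f\operatorname{tr}A^3-\langle A,\nabla^2f\rangle. \tag{2}$$
For an ambient function $\varphi(x,t)$, the chain rule gives
$$\nabla^2\varphi=D^2\varphi|_{TM}-(D\varphi\cdot\nu)A,\qquad 
\Box\varphi=\varphi_t+f\,D\varphi\cdot\nu-\operatorname{tr}\big(D^2\varphi|_{TM}\big). \tag{3}$$

**Maximum principle.** Let $G$ be smooth and bounded on $M\times[0,\tau]$, where $\tau<T_*$. If $G\le0$ at $t=0$ and $\Box G\le CG$ wherever $G>0$, then $G\le0$.

Indeed, $\chi(x)=\sqrt{1+|x|^2}$ is proper along the flow, and $|\Box\chi|\le C'$ by (3). For $\eta>0$, the function $e^{-Ct}G-\eta(\chi+(C'+1)t)$ therefore cannot have a positive maximum. Let $\eta\to0$.

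**Landau's inequality.** If $\omega\ge0$ and $\omega''\le C$ on $[-h,h]$, Taylor's formula gives
$$|\omega'(0)|\le \omega(0)/h+Ch/2. \tag{4}$$

## 3. The key inequality

For $\varepsilon>0$ fix a smooth convex function $\beta$ with $\beta(s)=0$ for $s\le0$ and $\beta(s)=s/\varepsilon-1$ for $s\ge2\varepsilon$. Then $\beta,\beta',\beta''\ge0$ and
$$s\le\varepsilon\,(1+\beta(s)). \tag{5}$$
Let $s^\pm$ be smooth functions on $\mathbb R^{d+1}$ with $s^++s^-\le0$. They will measure depth inside $\Omega^\pm$. Along the flow (1) with $f=\beta(s^-)-\beta(s^+)$, put
$$a=\sqrt{1+|A|^2},\qquad Q=a+\beta(s^-)+\beta(s^+)=a+|f|.$$
Call a point *active* if $s^\pm>0$ there for one, necessarily unique, sign. At an active point write $s=s^\pm$ and $\theta=\pm Ds\cdot\nu$.

**Lemma 1.** *At inactive points, $\Box Q\le|A|^2Q$. At active points where $\|D^2s\|\le2$ and $\theta\ge0$,*
$$\Box Q\le|A|^2Q+\beta'(s)\big(4d-\theta\,(Q-1)\big).$$

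*Proof.* We have $a\Box a=\frac12\Box|A|^2+|\nabla a|^2$ and $|\nabla a|\le|\nabla A|$. So (2) gives
$$\Box a\le|A|^2Q-a^{-1}\langle A,\nabla^2f\rangle .$$
At an inactive point all derivatives of $\beta(s^\pm)$ vanish, and we are done.

Near an active point, $f=\mp\beta(s)$ and $Q=a+\beta(s)$. Put $S=D^2s|_{TM}$, so that $|S|\le 2d$ and $|\operatorname{tr}S|\le2d$. By (3),
$$\nabla^2f=\mp\beta''\,\nabla s\otimes\nabla s\mp\beta'S+\beta'\theta A,\qquad \Box s=-\theta\beta-\operatorname{tr}S .$$
Using $|A|\le a$ and $|A|^2/a\ge a-1$, we obtain
$$\begin{aligned}
\Box a&\le|A|^2Q+\beta''|\nabla s|^2+\beta'\big(2d-\theta(a-1)\big),\\
\Box\beta(s)&\le-\beta''|\nabla s|^2+\beta'\big(2d-\theta\beta\big).
\end{aligned}$$
Add the two lines. ∎

## 4. The penalized flow

By scaling, assume $R=1$. Put
$$\delta=\frac1{100K},\qquad r=\frac1{16K},\qquad\text{so that}\quad KT=\delta^2,$$
and let $0<\varepsilon\le\delta$.

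### Smoothing the data

Convolve $b_{E_0}$ and $-b_{\Omega^\pm}$ with the same nonnegative mollifier supported in $B_\varepsilon$. Call the results $s^0$ and $s^\pm$. If an obstacle is empty, omit its terms throughout.

Each of these functions $s$ is 1-Lipschitz, is within $\varepsilon$ of the function it approximates, and has bounded derivatives of every positive order. The bounds on distance functions give
$$\|D^2s\|\le2\quad\text{and}\quad|Ds|\ge1-2\varepsilon\qquad\text{on }\{|s|\le1/3\}. \tag{6}$$
The inclusions between the data give $-b_{\Omega^\pm}\le\pm b_{E_0}$, and hence
$$s^\pm\le\pm s^0. \tag{7}$$
In particular $s^++s^-\le0$.

Let $M=\{s^0=0\}$, with normal $\nu=Ds^0/|Ds^0|$. If $x\in M$ and $y\in B_{1/6}(x\pm\nu/6)$, then $\pm(y-x)\cdot\nu>3|y-x|^2$. Taylor's formula and (6) then give $\pm s^0(y)>0$. So $E_0^\varepsilon=\{s^0<0\}$ is $\frac16$-regular. It lies between the parallel sets $\{b_{E_0}<-\varepsilon\}$ and $\{b_{E_0}<\varepsilon\}$, so $|b_{E_0^\varepsilon}-b_{E_0}|\le\varepsilon$.

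Run the flow of Section 3 from $M$, and write $M_t^\varepsilon=F(M,t)$. By (7), $f=0$ on $M$. Hence initially $Q\le\sqrt{1+36d}\le9d$.

### The uniform estimate

**Lemma 2.** *The flow exists on $[0,T]$. On this interval $Q\le10d$, the speed is at most $K$, and at active points $s\le\delta^2$ and $\theta\ge\frac12$.*

*Proof.* Suppose that $Q\le10d$ on $[0,\tau]$, where $\tau\le T$ and $\tau<T_*$. Then $|A|\le K$ and $|f-H|\le\sqrt d\,Q\le K$. So points have moved by at most $KT=\delta^2$, and $|s^0|\le\delta^2$ on $M^\varepsilon_t$.

*The angle.* Apply (4) with $h=\delta$ to $\delta^2+s^0$ along unit speed geodesics of $M_t^\varepsilon$. By (3) and (6) the second derivative is at most $2+K$, so
$$|\nabla s^0|\le(3+K/2)\delta\le 1/100.$$
By (6), $|Ds^0\cdot\nu|\ge0.9$. Since $Ds^0\cdot\nu$ is positive at $t=0$, continuity in time gives $Ds^0\cdot\nu\ge0.9$.

At an active point, (7) gives $0<s^\pm\le\pm s^0\le\delta^2$. Apply (4) with $h=\delta$ and $C=4$ to the nonnegative function $\pm s^0-s^\pm$ along straight lines through that point. This gives $|Ds^0\mp Ds^\pm|\le3\delta$, and hence $\theta\ge0.9-3\delta\ge\frac12$.

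*The maximum principle.* Wherever $Q\ge9d$, Lemma 1 now gives $\Box Q\le|A|^2Q\le K^3$. Applying the maximum principle to $Q-9d-K^3t$, we get
$$Q\le9d+K^3T=9d+10^{-4}\qquad\text{on }[0,\tau].$$
This strictly improves the assumed bound. Since $\partial_tQ$ is bounded on compact subintervals of $[0,T_*)$, the function $\sup_MQ$ is continuous in time. So $Q\le10d$ for all $t\le T$ with $t<T_*$, and the continuation criterion gives $T_*>T$. ∎

### Embeddedness

**Lemma 3.** *For $t\le T$, the hypersurface $M^\varepsilon_t$ is embedded and bounds an $r$-regular set $E_t^\varepsilon$ with outer normal $\nu$. The function $b^\varepsilon(x,t)=b_{E^\varepsilon_t}(x)$ is $K$-Lipschitz in $t$.*

*Proof.* Let $x=F(p,t)$ and $y=F(q,t)$ satisfy $|x-y|\le1/(8K)$. Then $|p-q|\le1/(8K)+2\delta^2\le1/(4K)$. Projecting the segment $[p,q]$ onto $M$ gives a curve of length at most $1/(2K)$. The flow stretches lengths by a factor of at most $e^{K^2T}\le2$. So at time $t$, the points $p$ and $q$ are joined by a geodesic of length $\ell\le1/K$.

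As a space curve, this geodesic has curvature at most $K$. If $e$ is its initial unit tangent, then
$$|y-x-\ell e|\le K\ell^2/2\le\ell/2 .$$
Hence $\ell\le2|y-x|$, so $F(\cdot,t)$ is injective. Also $|(y-x)\cdot\nu(x)|\le2K|y-x|^2$. It follows that
$$|(y-x)\cdot\nu(x)|\le8K|y-x|^2\qquad\text{for all }x,y\in M_t^\varepsilon,$$
since this is trivial when $|x-y|\ge1/(8K)$. Equivalently, the balls $B_r(x\pm r\nu(x))$ miss $M_t^\varepsilon$.

The embeddings $F(\cdot,t)$ are proper because their displacement is bounded. Extend their velocity to a bounded smooth ambient vector field. Its flow carries $E^\varepsilon_0$ to the required sets $E^\varepsilon_t$. The speed bound gives the Lipschitz bound. ∎

The function $b^\varepsilon$ is smooth where $|b^\varepsilon|<r$. Let $x=y+h\nu(y)$ with $y\in M^\varepsilon_t$ and $|h|<r$, and let $\kappa_i$ be the principal curvatures at $y$. Then $b^\varepsilon_t(x,t)=(H-f)(y)$, and $D^2b^\varepsilon$ has eigenvalues $\kappa_i/(1+h\kappa_i)$ and $0$. So $\|D^2b^\varepsilon\|\le2K$ and
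$$\mathcal Lb^\varepsilon=b^\varepsilon_t-\operatorname{tr}D^2b^\varepsilon=-f(y)+\sum_i\frac{h\kappa_i^2}{1+h\kappa_i},
\qquad |\mathcal Lb^\varepsilon+f(y)|\le2K^2|h|. \tag{8}$$

## 5. Existence

By Arzelà–Ascoli, $b^\varepsilon\to b$ locally uniformly along a sequence $\varepsilon\to0$. The limit is 1-Lipschitz in $x$ and $K$-Lipschitz in $t$, and $b(\cdot,0)=b_{E_0}$. Put $E_t=\{b(\cdot,t)<0\}$.

*Regularity.* Given $x$, take a subsequential limit of its nearest points on $M^\varepsilon_t$ and of their normals. This gives a point $y$ and a unit vector $\nu$ with
$$|x-y|=|b(x,t)|,\qquad b(y+h\nu,t)=h\quad\text{for }|h|\le r.$$
Since $b(\cdot,t)$ is 1-Lipschitz, it follows that $\partial E_t=\{b(\cdot,t)=0\}$, that $b(\cdot,t)=b_{E_t}$, and that $E_t$ is $r$-regular.

*The constraint.* By (5) and Lemma 2, $s^\pm\le10d\,\varepsilon$ on $M_t^\varepsilon$. So $M_t$ misses $\Omega^\pm$. For $x\in\Omega^\pm$, the function $b(x,\cdot)$ therefore never vanishes and keeps its initial sign.

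*The equation.* Let $\varphi$ and $(x_0,t_0)$ be as in condition 2, for the set $\{b\le0\}$. Subtract $|x-x_0|^4+(t-t_0)^2$ to make the maximum strict. Limits of points of $\{b^\varepsilon\le0\}$ lie in $\{b\le0\}$, and $\operatorname{dist}(x_0,E^\varepsilon_{t_0})\to0$. So $\varphi$ has local maxima on $\{b^\varepsilon\le0\}$ at points converging to $(x_0,t_0)$.

Since $D\varphi\ne0$, these points lie on the moving hypersurface, and $D\varphi=|D\varphi|\nu$ there. Also $f\le0$ near $x_0$ for small $\varepsilon$, because $x_0\notin\overline{\Omega^-}$. By (3), at these points
$$0\le\Box\varphi=\mathcal L\varphi+f|D\varphi|\le\mathcal L\varphi .$$
Let $\varepsilon\to0$. The other sign is symmetric.

*Smoothness in $U$.* Near a point of $M_t\cap U$ with $t>0$, we have $f=0$ for small $\varepsilon$. By Lemma 3, on a fixed small space-time cylinder the approximations are graphs with uniformly bounded gradient, Hessian and time derivative. They move by mean curvature, so interior Schauder estimates give smooth convergence.

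**Remark (the formulation of [ACN]).** That paper asks that, near $M_t$, $b$ be Lipschitz with $D^2b$ bounded, and that
$$\pm(b_t-\operatorname{tr}D^2b)\le C|b|$$
a.e. where the nearest point of $M_t$ is not on $\partial\Omega^\pm$. (There $\Omega^-=\emptyset$.) Our solution has these properties: pass to the limit in (8) in the sense of distributions.

Conversely, these inequalities for the heat operator hold in the viscosity sense, by mollification. Given $\varphi$ as in condition 2, test them with the local signed distance to the level set of $\varphi$ through the maximum point. This gives $\mathcal L\varphi\ge0$. So Theorem A gives existence and uniqueness in that formulation too.

## 6. Uniqueness

We use two classical barriers: shrinking balls and parallel hypersurfaces (for the latter, compare [ACN]).

Let $\tilde E_t$ be any solution on $[0,\tilde T)$, $\tilde T\le T$, starting from $E_0$. Let $\tilde b$ be its signed distance, and put $Z=\{\tilde b\le0\}$.

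**Step 1: $b^\varepsilon\le3\delta<r$ on $Z$.** Since $b^\varepsilon\le b_{E_0}+\varepsilon+\delta^2$, it suffices to show that $b_{E_0}\le\delta$ on $Z$. If not, there are a point $z$ with $b_{E_0}(z)>\delta$ and a first time $\tau>0$ with $\tilde b(z,\tau)=0$. Consider
$$\varphi=\delta^2-|x-z|^2-2d\,t-\frac{\eta}{\tau-t}.$$
We have $2d\tau<\delta^2$, and $\tilde b(z,t)\to0$ as $t\uparrow\tau$. So for small $\eta>0$, the function $\varphi$ attains a positive maximum on $Z\cap\{t<\tau\}$, at some point $(x,t)$.

There $|x-z|<\delta$, so $x\notin\overline{E_0}$. Hence $t>0$ and $x\notin\overline{\Omega^-}$. Also $x\ne z$ because $t<\tau$, so $D\varphi\ne0$. But $\mathcal L\varphi=-\eta/(\tau-t)^2<0$, which contradicts condition 2.

**Step 2: $b\le0$ on $Z$.** Put $\Lambda=2K^2+1$. Suppose that $e^{-\Lambda t_1}b(x_1,t_1)=2m>0$ at some $(x_1,t_1)\in Z$. Fix $\tau\in(t_1,\tilde T)$ and consider
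$$\varphi=e^{-\Lambda t}b^\varepsilon-\eta\Big(\sqrt{1+|x|^2}+\frac1{\tau-t}\Big).$$
Choose first $\eta$ small, and then $\varepsilon$ small along the sequence of Section 5.

By Step 1, $\varphi$ attains a maximum of at least $m$ on $Z\cap\{t<\tau\}$, at a point $(x,t)$ with $|x|\le3\delta/\eta$. Put $h=b^\varepsilon(x,t)$, so that $me^{\Lambda t}\le h\le3\delta$. By locally uniform convergence, $b(x,t)>0$. Hence $t>0$ and $x\notin\overline{\Omega^-}$.

Write $x=y+h\nu(y)$ with $y\in M^\varepsilon_t$. We claim that $f(y)\ge0$. Otherwise $s^+(y)>0$, and Lemma 2, (6) and Taylor's formula give
$$s^+(x)\ge h/2-h^2\ge m/4>\varepsilon .$$
Then $x\in\Omega^+$, which is impossible for $(x,t)\in Z$.

Near $(x,t)$ the function $\varphi$ is smooth, and $D\varphi(x,t)=e^{-\Lambda t}\nu(y)+O(\eta)\neq0$. Condition 2, the bound $\|D^2b^\varepsilon\|\le 2K$ and (8) give, with $C=C(d)$,
$$0\le\mathcal L\varphi\le e^{-\Lambda t}(\mathcal Lb^\varepsilon-\Lambda h)+C\eta\le-e^{-\Lambda t}h+C\eta\le-m+C\eta .$$
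This is false for small $\eta$.

**Conclusion.** We have shown that $\{\tilde b\le0\}\subset\{b\le0\}$. Exchanging inside and outside gives $\{\tilde b\ge0\}\subset\{b\ge0\}$. Thus $E_t\subset\tilde E_t\subset\overline{E_t}$. Since $\tilde E_t$ is open and $E_t$ is regular, $\tilde E_t=E_t$. This completes the proof of Theorem A. ∎

## 7. Supplement: entire graphs

Write $\mathcal Mu=\sqrt{1+|Du|^2}\,\operatorname{div}\big(Du/\sqrt{1+|Du|^2}\big)$.

**Theorem B** ([MN, Theorem 2]). *Let $\psi^-\le u_0\le\psi^+$ be $L$-Lipschitz functions on $\mathbb R^d$ with Lipschitz gradients. Then $u_t=\mathcal Mu$, with obstacles $\psi^\pm$ and initial value $u_0$, has a unique viscosity solution on $\mathbb R^d\times[0,\infty)$. It satisfies*
$$|Du|\le L,\qquad|u_t|\le N:=\|\mathcal Mu_0\|_\infty,\qquad\sup_{t\ge0}\|D^2u(\cdot,t)\|_\infty<\infty .$$

*Proof.* Rescale so that the three Hessians have norm at most 2. Mollify the data to get $u_{0,\varepsilon}$ and $\psi_\varepsilon^\pm$. This preserves their order and their derivative bounds, and $|\mathcal Mu_{0,\varepsilon}|\le N+C\varepsilon$.

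Run the flow of Section 3 with $s^\pm=\pm(x_{d+1}-\psi^\pm_\varepsilon)$, starting from the graph of $u_{0,\varepsilon}$. While it is the graph of a Lipschitz function $v$, it solves
$$v_t=\mathcal Mv+\sqrt{1+|Dv|^2}\,f(x,v).$$

*First derivatives.* The function $f(x,z)$ is nonincreasing in $z$ and satisfies $f(x+\xi,z+L|\xi|)\le f(x,z)$. So $v(x+\xi,t)-L|\xi|$ is a subsolution, and comparison for this smooth equation gives $|Dv|\le L$. In particular the flow remains a graph. Comparing $v$ with $u_{0,\varepsilon}\pm(N+C\varepsilon)t$, and then with its own time translates, gives $|v_t|\le N+C\varepsilon$.

*Curvature.* Following Ecker and Huisken, we compare the curvature with $w=\nu\cdot e_{d+1}$. Put $\lambda=11d\sqrt{1+L^2}$. Then $\lambda w\ge11d\geq 8d+3$, and $G=Q-\lambda w$ is nonpositive initially.

Suppose that $Q\le\lambda+1$ on $[0,\tau]$. By (5), $(\lambda+1)\varepsilon-s^\pm\ge0$ on the hypersurface. Apply (4) to this function along geodesics, with $h=\sqrt\varepsilon$. For small $\varepsilon$, at active points,
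$$|\nabla s|\le C(d,L)\sqrt\varepsilon\le1/\lambda.$$
The identity $1=\pm Ds\cdot e_{d+1}=\pm\nabla s\cdot e_{d+1}+\theta w$ then gives $\theta\ge\frac12$. Also $\Box w\ge|A|^2w-\beta'/\lambda$, where $\beta'$ is read as $0$ at inactive points. Wherever $G>0$, Lemma 1 yields
$$\Box G\le|A|^2G+\beta'\big(4d+1-\tfrac12(Q-1)\big)\le|A|^2G.$$
So $G\le0$, and hence $Q\le\lambda$. As in Lemma 2, the flow exists for all time with $Q\le\lambda$.

Thus $|D^2v|\le C$ and $\psi^--C_1\varepsilon\le v\le\psi^++C_1\varepsilon$, with constants independent of $t$ and $\varepsilon$, and we may take $C_1\ge L$. As in Section 5, a subsequence converges to a viscosity solution $u$ with the stated bounds.

*Uniqueness.* Let $\tilde u$ be another solution. For $\eta,\tau>0$ put
$$\zeta=\eta e^{\Lambda t}(1+|x|^2),\qquad\phi=v+C_1\varepsilon+\zeta+\frac\eta{\tau-t}.$$
Suppose that $\tilde u-\phi$ is positive somewhere in $\{t<\tau\}$. Since $\tilde u\le\psi^+$, it attains a positive maximum, necessarily at a time $t>0$. There $\tilde u>\psi^-$, so $\phi_t\le\mathcal M\phi$. Also $v<\psi_\varepsilon^+$ there, so $v_t\ge\mathcal Mv$. Subtracting,
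$$\Lambda\zeta\le\mathcal M(v+\zeta)-\mathcal Mv\le C(|D\zeta|+|D^2\zeta|)\le C'\zeta .$$
This is false for $\Lambda>C'$. So $\tilde u\le\phi$, and letting $\eta,\varepsilon\to0$ gives $\tilde u\le u$. The reverse inequality is symmetric. ∎

The subsequential convergence of periodic graphs [MN, Theorem 3] is deduced there from Theorem B by a short area argument, which I do not change.
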